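\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\def\Tr{\operatorname{Tr}}
\def\ch{\operatorname{ch}}
\def\Br{\mathfrak B}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\K{\mathsf K}
\def\l{\lambda}
\def\wt{\widetilde}
\def\ts{\mathbin{\widetilde *}}

\title{\bf Quantum traces for quadratic algebras:\\ commutativity, relations and independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For quadratic exchange algebras with arbitrary dynamical shifts, the dual exchange relation is shown to be necessary and sufficient for the traces over two auxiliary spaces to commute. All relations between the braid-dressed traces are then determined. For unitary or Hecke structure matrices on an $n$-dimensional space, the traces form a ring of supersymmetric polynomials in $r+s\le n$ variables. For an arbitrary quasiclassical $R$-matrix they are integral over $n$ of them. The trace formulae conjectured by Arutyunov, Klabbers and Olivucci for the hyperbolic Ruijsenaars--Schneider model are proved as an application.
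\end{abstract}

\section{Introduction}

Nagy, Avan, Doikou and Rollet \cite{NADR} attached commuting operators to the quadratic algebras of Freidel and Maillet \cite{FM}, extending constructions of Sklyanin \cite{Sk} and Maillet \cite{Ma}. A solution $T$ of the exchange relation and a solution $K$ of a dual relation are fused over several auxiliary spaces, dressed with $R$-matrices, and traced. They treated non-dynamical, semi-dynamical and fully dynamical algebras by separate computations, with unitary structure matrices and, in the dynamical cases, $\dim V=\dim\mathfrak h$. Avan and Ragoucy \cite{AR} placed these algebras in a two-parameter family and obtained a trace formula for one more member of it. These theorems do not say how many of the commuting operators are independent. In \cite{NADR} independence is only suggested by a classical limit.

More is known for special non-dynamical algebras. For quantum matrix algebras built on a compatible pair of $R$-matrices, Isaev, Ogievetsky and Pyatov \cite{IOP} proved commutativity and, in the Hecke case, Newton identities. Gurevich, Pyatov and Saponov \cite{GPS} mapped the ring of symmetric functions onto the traces and parametrized them by supersymmetric polynomials, assuming a $GL(m|n)$ type and the invertibility of a Schur function. The Birman--Murakami--Wenzl case is studied in \cite{OP}. For the $RTT$ algebra of a Hecke symmetry, the ring of characters is governed by the birank \cite{Hai,Skr}. Appel and Vlaar \cite{AV} obtain boundary transfer matrices from the Grothendieck ring of a quasitriangular bialgebra.

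We work here with arbitrary weights on the rows and columns of $T$, and with no underlying bialgebra. Section 2 replaces the separate commutation theorems by one necessary and sufficient condition, and removes the assumptions of unitarity and of dimension. Section 3 finds all relations between the dressed traces. It gives the exact number of independent Hamiltonians for unitary and Hecke algebras, for any scalar $K$, invertible or not. It also gives the optimal bound for every quasiclassical $R$-matrix, whatever its minimal polynomial. Section 4 proves, for any number of particles, the trace formulae conjectured in \cite{AKO}. Their rational version is due to Arutyunov and Frolov \cite{AF}, and a variant has recently been used for spin models \cite{AHK}.

Two restrictions should be kept in mind. Spectral parameters are allowed in Theorem \ref{iff}, but the later results concern a single exchange relation without them. Statements of independence refer to the generic solution $T$, since a particular representation may obey further relations.

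\section{Quadratic algebras with arbitrary shifts}

\subsection{The algebra and its dual}

Let an abelian group $\Gamma$ of weights act on a field $F\supset\mathbb C$. We write the action as $f(\l)\mapsto f(\l+\gamma)$ and denote the field of invariants by $\Bbbk$. The entries of $T$ and of $K$ lie in $F$-algebras $\A$ and $\A'$ to which the action extends, such as algebras of operator-valued functions of $\l$. Traces will be difference operators, that is, finite formal sums $\sum_\gamma c_\gamma e^{\gamma\partial}$ with $c_\gamma\in\A\otimes_F\A'$ and $e^{\gamma\partial}c=c(\l+\gamma)e^{\gamma\partial}$. Matrices with entries in $F$ are called scalar. We put $X^{-t}=(X^{-1})^t$.

An auxiliary label carries two finite-dimensional $\Gamma$-graded spaces: $U$, with weights $a_i$, and $W$, with weights $b_j$. The matrices $T$ and $K$ map $W$ to $U$. The notation $X(h_2)$ means that $\l$ is shifted by the weight of the vector in position $2$, whether it belongs to $U$ or to $W$. The exchange relation is
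\begin{equation}\label{ex}
A_{12}\,T_1(h_2)\,B_{12}\,T_2(h_1)=T_2(h_1)\,C_{12}\,T_1(h_2)\,D_{12}.
\end{equation}
Here $A,B,C,D$ are scalar matrices of total weight zero on $U_1\otimes U_2$, $W_1\otimes U_2$, $U_1\otimes W_2$ and $W_1\otimes W_2$ respectively. The two labels may carry different spaces and different matrices $T$. We also write $B_{21}$ for $C_{12}$.

The known algebras arise when $U$ and $W$ are copies of one space with weights $\epsilon_i$:
\begin{itemize}
\item non-dynamical: $a_i=b_i=0$;
\item semi-dynamical: $a_i=0$, $b_i=\epsilon_i$;
\item fully dynamical: $a_i=b_i=\epsilon_i$;
\item the family of \cite{AR}: $a_i=-\epsilon_R\,\epsilon_i$, $b_i=\epsilon_L\,\epsilon_i$.
\end{itemize}

Define a shifted partial transposition by
\[
B^\sharp_{jk,j'k'}(\l)=B_{jk',j'k}(\l-a_{k'}).
\]
The matrix $B$ has weight zero exactly when $B^\sharp_{jk,j'k'}$ vanishes for $b_j-a_k\ne b_{j'}-a_{k'}$. We assume that $A$, $D$, $B_{12}^\sharp$ and $B_{21}^\sharp$ are invertible, as is needed to write a dual relation. The dual structure matrices are defined by
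\[
\wt A=A^{-t},\qquad \wt D=D^{-t},\qquad \wt B^\sharp=(B^\sharp)^{-t},\qquad \wt C_{12}=\wt B_{21},
\]
and the dual relation is
\begin{equation}\label{dual}
\wt A_{12}\,K_1(h_2)\,\wt B_{12}\,K_2(h_1)=K_2(h_1)\,\wt C_{12}\,K_1(h_2)\,\wt D_{12}.
\end{equation}
For matrices $X$ over $\A$ and $Y$ over $\A'$, both from $W$ to $U$, the trace is the pairing
\[
\langle X,Y\rangle=\sum_{i,j}e^{-a_i\partial}\,X_{ij}Y_{ij}\,e^{b_j\partial}.
\]
In the first three cases of the list, these are the dual relations and the traces of \cite{NADR}.

\subsection{Two lemmas: the pairing and generic matrices}

We treat each side of (\ref{ex}) as a twisted product, in the spirit of the bivector formulation of \cite{FM,ARR}. Put
\[
X*X'=X_1(h_2)B_{12}X'_2(h_1),\qquad Y\ts Y'=Y_1(h_2)\wt B_{12}Y'_2(h_1).
\]
In components, the zero weight property of $B$ gives
\begin{equation}\label{key}
(X*X')_{ik',j'l}(\l-a_{k'})=\sum_{j,k}X_{ij}(\l)\,X'_{kl}(\l+b_j-a_k)\,B^\sharp_{jk,j'k'}(\l).
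\end{equation}

\begin{lemma}\label{pair}
If $Q$ and $S$ are scalar matrices of weight zero, then $\langle QXS,Y\rangle=\langle X,Q^tYS^t\rangle$. Moreover
\[
\langle X*X',Y\ts Y'\rangle=\langle X,Y\rangle\,\langle X',Y'\rangle .
\]
\end{lemma}

\begin{proof}
The first identity holds because $Q$ and $S$ only connect indices of equal weight. In the second, move $e^{-a_{k'}\partial}$ to the right in each term of the left-hand side. Apply (\ref{key}) to both factors, and sum over $j',k'$ using $B^\sharp(\wt B^\sharp)^t=1$ and $b_{j'}-a_{k'}=b_j-a_k$. The result is
\[
\sum_{i,j,k,l}e^{-a_i\partial}\,(X_{ij}Y_{ij})(\l)\,(X'_{kl}Y'_{kl})(\l+b_j-a_k)\,e^{(b_j-a_k+b_l)\partial},
\]
which is the right-hand side.
\end{proof}

To prove converse statements we need sufficiently many solutions. We take them from a path algebra, as in the face-model description of dynamical quantum groups. For each unknown matrix $T$, regard the symbol $T_{ij}(\l+\gamma)$ as an arrow from $\gamma+a_i$ to $\gamma+b_j$. Let $\mathcal P$ be the $F$-algebra generated by these symbols, with the sole relations that the product of two non-consecutive arrows is zero. The group $\Gamma$ acts on $\mathcal P$. Call a matrix $X$ over $\mathcal P$ \emph{adapted} if each $X_{ij}$ is a combination of paths from $a_i$ to $b_j$. Write $[X]$ for the $F$-span of its \emph{shifted entries} $X_{ij}(\l+\gamma)$, $\gamma\in\Gamma$.

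\begin{lemma}\label{gen}
{\rm (i)} If $X$ and $X'$ are adapted, then so is $X*X'$, and $[X*X']=[X][X']$. If the shifted entries of $X$ and of $X'$ are bases of the spaces of paths of two given types, those of $X*X'$ are a basis of the space of concatenated paths.

{\rm (ii)} Let $X$ be a matrix over any algebra $\A$. Let $\ell:\A\to F$ be $F$-linear, with $\ell(X(\l))=\Phi$ and $\ell(X(\l+\gamma))=0$ for $\gamma\ne0$. Then $\langle X,Y\rangle=0$ implies $\Tr(\Phi Y^t)=0$.
\end{lemma}

\begin{proof}
(i) The product $X_{ij}(\l+\gamma)X'_{kl}(\l+\gamma')$ vanishes unless $\gamma'=\gamma+b_j-a_k$. For fixed $\gamma,i,l$, formula (\ref{key}) is an invertible linear substitution from the remaining products to shifted entries of $X*X'$. Each shifted entry is obtained exactly once.

(ii) Apply $\ell\otimes1$ to the coefficient of $e^{0}$ in $e^{a\partial}\langle X,Y\rangle e^{-b\partial}$. This gives the sum of $\Phi_{ij}Y_{ij}$ over $a_i=a$, $b_j=b$. Now sum over $a$ and $b$.
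\end{proof}

The \emph{generic solution} of an exchange relation is the image of the symbols in the quotient of $\mathcal P$ by all shifts of that relation.

\subsection{Commuting traces}

\begin{theorem}\label{iff}
The operators $\langle T_1,K_1\rangle$ and $\langle T_2,K_2\rangle$ commute for every solution $(T_1,T_2)$ of (\ref{ex}) if and only if $(K_1,K_2)$ solves (\ref{dual}).
\end{theorem}

\begin{proof}
Relation (\ref{ex}) reads $T_2*T_1=A(T_1*T_2)D^{-1}$. By Lemma \ref{pair} the commutator equals $\langle T_1*T_2,Z\rangle$, where
\[
Z=K_1\ts K_2-A^t(K_2\ts K_1)D^{-t}.
\]
The equation $Z=0$ is (\ref{dual}), so the condition is sufficient.

Conversely, the shifted entries of $T_1*T_2$ and $T_2*T_1$ are linearly independent in $\mathcal P$. Given any scalar matrix $\Phi$, let $\ell$ send $T_1*T_2$ to $\Phi$ and $T_2*T_1$ to $A\Phi D^{-1}$. Let it vanish on their non-zero shifts and on paths of other types. Then $\ell$ vanishes on the ideal of relations. Lemma \ref{gen}(ii), applied to the generic solution, gives $\Tr(\Phi Z^t)=0$ for all $\Phi$. Hence $Z=0$.
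\end{proof}

No Yang--Baxter equation and no unitarity was used. When the two labels stand for fused spaces, the sufficiency part gives Theorems 5, 6, 11 and 14 of \cite{NADR}.

\subsection{Fusion procedure and dressing}

From now on all labels carry the same $U$, $W$, $T$, $K$, and $C=PBP$, where $P$ is the flip. Put $\check A=PA$ and $\check D=PD$. Then (\ref{ex}) becomes $\check A(T*T)=(T*T)\check D$.

As in \cite{NADR}, the matrix $B$ is fused by the rules $B_{(12)3}=B_{13}B_{23}(h_1)$ and $B_{1(23)}=B_{12}(h_3)B_{13}$. For ordered sets of labels $M,N$ they give
\[
B_{MN}=\prod_{i\in M}^{\to}\prod_{j\in N}^{\to}B_{ij}\Big(\sum_{i'\in M,\ i'<i}h_{i'}+\sum_{j'\in N,\ j'>j}h_{j'}\Big).
\]
The two products may be interchanged, by the zero weight property. This defines $*$ on tensor powers. It is associative, because $B_{13}$ commutes with any $X_2(h_1+h_3)$.

We impose the four Yang--Baxter equations of \cite[Section 4]{NADR}, read with our weights. Two of them say that
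\[
\alpha(\sigma_i)=\check A_{i,i+1}(h_{i+2}+\dots+h_m),\qquad
\delta(\sigma_i)=\check D_{i,i+1}(h_1+\dots+h_{i-1})
\]
define representations of the braid group $\Br_m$ on $U^{\otimes m}$ and $W^{\otimes m}$ over $F$. The other two are
\begin{equation}\label{mixed}
\check A_{23}B_{1(23)}=B_{1(23)}\check A_{23}(h_1),\qquad
\check D_{12}(h_3)B_{(12)3}=B_{(12)3}\check D_{12}.
\end{equation}
We extend $\alpha$ and $\delta$ to the group algebra $\Bbbk\Br_m$, and denote the juxtaposition of braids by $\otimes$.

\begin{lemma}\label{fus}
Each $B_{MN}^\sharp$ is invertible, and the dual of $B_{MN}$ is the fusion of $\wt B$. The dual structure matrices obey the same Yang--Baxter equations. Finally,
\begin{equation}\label{equiv}
\big(\alpha(x)X\delta(y)\big)*\big(\alpha(x')X'\delta(y')\big)=\alpha(x\otimes x')\,(X*X')\,\delta(y\otimes y'),
\end{equation}
and the same holds for the dual matrices.
\end{lemma}

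\begin{proof}
In components, the fusion rules become
\[
B^\sharp_{(12)3}=B^\sharp_{23}(h_1)\,B^\sharp_{13},\qquad B^\sharp_{1(23)}=B^\sharp_{12}\,B^\sharp_{13}(-h_2).
\]
The map $X\mapsto X^{-t}$ preserves products and shifts, so the first assertion follows by induction. For the same reason the braid relations pass to $\wt A$ and $\wt D$.

Let $S$ and $Q$ be scalar matrices of weight zero on the first and the second space of a possibly fused $B$. Put $Q'_{kl}(\l)=Q_{lk}(\l-a_k)$. Evaluating the entry $(jk',j'k)$ at $\l-a_{k'}$ shows that
\begin{align}
S_1(h_2)B=BS_1&\iff S_1B^\sharp=B^\sharp S_1(-h_2),\nonumber\\
Q_2B=BQ_2(h_1)&\iff B^\sharp Q'_2=Q'_2(h_1)B^\sharp.\label{sharp}
\end{align}
The right-hand equations are preserved by $X\mapsto X^{-t}$. Hence (\ref{mixed}) passes to the dual.

Identity (\ref{equiv}) follows from
\begin{equation}\label{nat}
\alpha(x)_NB_{MN}=B_{MN}\,\alpha(x)_N(h_M),\qquad \delta(y)_M(h_N)B_{MN}=B_{MN}\,\delta(y)_M .
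\end{equation}
By the fusion rules, it is enough to check the first equation for $x=\sigma_j$ and $M$ a single label. The generator crosses the factor $B_{M(j,j+1)}$ by (\ref{mixed}), and commutes with the other factors by the zero weight property. The second equation is checked in the same way, with $N$ a single label.
\end{proof}

Let $T^{(m)}$ and $K^{(m)}$ be the $m$-th powers of $T$ for $*$ and of $K$ for $\ts$, and put $\K_m=(K^{(m)})^t$. If $T$ solves (\ref{ex}) and $K$ solves (\ref{dual}), Lemma \ref{fus} gives
\begin{equation}\label{int}
\alpha(x)T^{(m)}=T^{(m)}\delta(x),\qquad \K_m\alpha(x)=\delta(x)\K_m .
\end{equation}
The \emph{dressed traces} are
\[
H(x)=\langle\alpha(x)T^{(m)},K^{(m)}\rangle\quad(x\in\Bbbk\Br_m),\qquad H_m=H(\sigma_{m-1}\cdots\sigma_1).
\]
For $m=0$ the empty braid has trace $1$.

\begin{theorem}\label{comm}
One has $H(xy)=H(yx)$ for $x,y\in\Bbbk\Br_m$. For any numbers of strands,
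\[
H(x)H(y)=H(x\otimes y)=H(y)H(x).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{pair} and (\ref{int}),
\begin{align*}
H(yx)&=\langle\alpha(x)T^{(m)},\alpha(y)^tK^{(m)}\rangle=\langle\alpha(x)T^{(m)},K^{(m)}\delta(y)^t\rangle\\
&=\langle\alpha(x)T^{(m)}\delta(y),K^{(m)}\rangle=H(xy).
\end{align*}
The product formula follows from Lemmas \ref{pair} and \ref{fus}. Commutativity follows because $x\otimes y$ and $y\otimes x$ are conjugate under the braid that exchanges the two blocks.
\end{proof}

\noindent{\bf Remark.} The explicit two-sided dressing of \cite{NADR} gives $H((\sigma_1\cdots\sigma_{m-1})^2)$. In the unitary case this is $H_m$ for odd $m$, but $H_{m/2}^2$ for even $m$. The analogue of the $m$-th power trace is the one-sided dressing $H_m$.

\section{Relations between quantum traces}

\subsection{General structure matrices}

By Theorem \ref{comm}, every polynomial in the dressed traces is a finite sum $\sum_mH(x_m)$ with $x_m\in\Bbbk\Br_m$. It therefore suffices to find the linear relations. We fix a solution $K$ of (\ref{dual}).

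\begin{prop}\label{crit}
The following are equivalent:
\begin{itemize}
\item[(a)] $\sum_mH(x_m)=0$ for every solution $T$;
\item[(b)] the same holds for the generic solution;
\item[(c)] $\Tr(\alpha(x_m)\Phi\K_m)=0$ for all $m$ and all scalar $\Br_m$-intertwiners $\Phi:W^{\otimes m}\to U^{\otimes m}$.
\end{itemize}
In particular, $H(x)=0$ whenever $\alpha(x)$ is nilpotent.
\end{prop}

\begin{proof}
Assume (b). By Lemma \ref{gen}(i), the shifted entries of $T^{(m)}$ form a basis of the degree $m$ part of $\mathcal P$. By the same lemma and (\ref{equiv}), the degree $m$ part of the ideal of relations is
\[
\sum_i\,[T^{(i-1)}]\,[\check AT^{(2)}-T^{(2)}\check D]\,[T^{(m-i-1)}]=\sum_i\,[\alpha(\sigma_i)T^{(m)}-T^{(m)}\delta(\sigma_i)].
\]
Consider the functional that sends $T^{(m)}(\l)$ to $\Phi$ and vanishes on its other shifts and in other degrees. It annihilates this ideal. Lemma \ref{gen}(ii) then gives (c).

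Assume (c). The braid group preserves weights. So the intertwiners have a basis $\Phi_\rho$ in which each element maps a single weight $b_\rho$ to a single weight $a_\rho$. By (\ref{int}), $T^{(m)}=\sum_\rho t_\rho\Phi_\rho$ with $t_\rho\in\A$. Thus
\[
H(x_m)=\sum_\rho e^{-a_\rho\partial}\,t_\rho\Tr(\alpha(x_m)\Phi_\rho\K_m)\,e^{b_\rho\partial}=0.
\]
This is (a), which contains (b).

Finally, $\Phi\K_m$ is an $\A'$-combination of scalar matrices commuting with $\alpha(x)$. Hence (c) holds if $\alpha(x)$ is nilpotent.
\end{proof}

Suppose now that $K$ is scalar, and extend $F$ to its algebraic closure. Say that $K$ \emph{detects} an indecomposable $\Br_m$-module $I$ if there are intertwiners $f:I\to U^{\otimes m}$ and $g:W^{\otimes m}\to I$ with $g\K_mf=1_I$.

\begin{theorem}\label{rel}
For scalar $K$, the relation $\sum_mH(x_m)=0$ holds for all solutions $T$ if and only if each $x_m$ has trace zero on every module detected by $K$. If $K$ and $\wt B$ are invertible, these modules are all the indecomposable summands of the spaces $U^{\otimes m}$, so the relations depend on $A$ alone.
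\end{theorem}

\begin{proof}
Condition (c) is unchanged by extension of scalars. If $g\K_mf=1_I$, then $\Phi=fg$ makes $\Phi\K_m$ an idempotent with image isomorphic to $I$. So (c) gives $\Tr_Ix_m=0$.

Conversely, decompose $U^{\otimes m}$ into indecomposable summands $I$. The diagonal block of $\Phi\K_m$ on $I$ is a scalar $c_I$ plus a nilpotent endomorphism of the module. Hence $\Tr(\alpha(x_m)\Phi\K_m)=\sum_Ic_I\Tr_Ix_m$. If $c_I\ne0$, the block is invertible and $I$ is detected. This proves the equivalence.

If $K$ and $\wt B$ are invertible, so is $\K_m$, and the last assertion follows.
\end{proof}

\subsection{Unitary and Hecke structure matrices}

Suppose that both $\check A$ and $\check D$ satisfy
\begin{equation}\label{hecke}
(\sigma-1)(\sigma+q)=0,
\end{equation}
where $q\in\mathbb C^*$ is either $1$ or not a root of unity. The value $q=1$ is the unitarity assumed in \cite{NADR}.

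We use the following standard facts (see \cite{Ram}). The Hecke algebra is split semisimple. Its irreducible characters $\chi_\mu$ are labeled by partitions, have the same degrees $f^\mu$ as for the symmetric group, and restrict by the Littlewood--Richardson rule. The value $\chi_\mu(\sigma_{m-1}\cdots\sigma_1)$ is $(-q)^j$ for $\mu=(m-j,1^j)$, and zero for all other $\mu$.

Let $\Lambda$ be the ring of symmetric functions over $\Bbbk$, and put $\ch x=\sum_\mu\chi_\mu(x)s_\mu$. By Theorem \ref{comm}, $H=\phi\circ\ch$ for a ring homomorphism $\phi$ from $\Lambda$ onto the algebra of traces. Put $\E_l=\phi(e_l)$ and $e(u)=\sum_le_lu^l$. Pieri's rule gives
\[
1+(1-q)\sum_{m\ge1}\ch(\sigma_{m-1}\cdots\sigma_1)(-u)^m=e(qu)/e(u).
\]
Multiply by $e(u)$ and divide by $1-q$, treating $q$ as an indeterminate. We obtain the Newton identities, known from \cite{IOP} for quantum matrix algebras:
\begin{equation}\label{newton}
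\sum_{j=1}^l(-1)^{j-1}H_j\,\E_{l-j}=[l]_q\,\E_l,\qquad [l]_q=1+q+\dots+q^{l-1}.
\end{equation}

The $(r,s)$-hook is the set of partitions with $\mu_{r+1}\le s$. Consider the specialization $p_l\mapsto\sum_{i\le r}x_i^l-\sum_{j\le s}(-y_j)^l$ of the power sums. Its image is the ring of supersymmetric polynomials. It sends $s_\mu$ to the generating function $s_\mu(x/y)$ of $(r,s)$-semistandard tableaux. These polynomials vanish outside the hook and are linearly independent inside it \cite{BR}.

\begin{theorem}\label{hook}
Assume (\ref{hecke}). Let $K$ be any scalar solution of (\ref{dual}) and let $T$ be generic. There are integers $r,s\ge0$ with
\[
r+s\le n=\min(\dim U,\dim W)
\]
such that $\ker\phi$ is spanned by the $s_\mu$ with $\mu_{r+1}>s$. Thus the algebra of traces is the ring of supersymmetric polynomials in $r+s$ variables. The Hamiltonians $H_1,\dots,H_{r+s}$ are algebraically independent over $\Bbbk$, and any $r+s+1$ traces are dependent. Every pair $(r,s)$ with $r+s\le n$ occurs.
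\end{theorem}

\begin{proof}
Let $z_\mu$ be the central idempotents of the Hecke algebras, and let $\Sigma$ be the set of $\mu$ with $\K_{|\mu|}\alpha(z_\mu)\ne0$. By semisimplicity, these are the detected modules. By Theorem \ref{rel}, $\ker\phi$ is spanned by the $s_\mu$ with $\mu\notin\Sigma$. Since the kernel is an ideal, $\Sigma$ is closed under taking subdiagrams. A detected module occurs in both $U^{\otimes m}$ and $W^{\otimes m}$, so
\begin{equation}\label{growth}
\sum_{\mu\in\Sigma,\ |\mu|=m}f^\mu\le n^m.
\end{equation}

Let $\mu,\nu\in\Sigma$ have sizes $m,m'$. By the dual of (\ref{equiv}),
\[
\alpha(z_\mu\otimes z_\nu)^tK^{(m+m')}=\big(\alpha(z_\mu)^tK^{(m)}\big)\ts\big(\alpha(z_\nu)^tK^{(m')}\big).
\]
The right-hand side is non-zero, by (\ref{key}) and the invertibility of the fused $\wt B^\sharp$. Inserting $1=\sum_\rho z_\rho$ on the left, we conclude:
\begin{equation}\label{prime}
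\text{if }\mu,\nu\in\Sigma,\text{ then }s_\mu s_\nu\text{ contains some }s_\rho\text{ with }\rho\in\Sigma.
\end{equation}

Such a $\rho$ contains both $\mu$ and $\nu$. So $\Sigma$ is the set of all finite subdiagrams of one possibly infinite diagram $\Theta$. This is not the whole quadrant, by (\ref{growth}) and $\sum_{|\mu|=m}f^\mu\ge\sqrt{m!}$. Hence $\Theta$ has a finite number $r$ of infinite rows, a finite number $s$ of infinite columns, and finitely many other boxes.

We show that there are no other boxes. Let $d(\mu)$ count the boxes of $\mu$ outside the first $r$ rows and $s$ columns. Let $\theta:\Lambda\to\Bbbk$ be the specialization above with all $x_i=y_j=1$. Adding $\varepsilon$ to the value of $p_1$ gives a ring homomorphism
\[
s_\mu\longmapsto\sum_{\kappa\subset\mu}\theta(s_\kappa)\,f^{\mu/\kappa}\,\frac{\varepsilon^{|\mu/\kappa|}}{|\mu/\kappa|!},
\]
where $f^{\mu/\kappa}$ counts standard skew tableaux. This polynomial has non-negative rational coefficients and vanishes to order exactly $d(\mu)$ at $\varepsilon=0$. Therefore $d(\rho)\ge d(\mu)+d(\nu)$ whenever $s_\rho$ occurs in $s_\mu s_\nu$. Choose $\mu=\nu\in\Sigma$ with $d$ maximal. Then (\ref{prime}) forces $d(\mu)=0$. So $\Sigma$ is the $(r,s)$-hook.

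An $(r,s)$-semistandard tableau with $m$ boxes is a chain of $r+s$ diagrams in the hook. Hence $\theta(s_\mu)\le(m+1)^{(r+s)^2}$. Applying $\theta$ to $p_1^m=\sum f^\mu s_\mu$ and using (\ref{growth}) gives $(r+s)^m\le(m+1)^{(r+s)^2}n^m$ for all $m$. Thus $r+s\le n$.

Since $[l]_q\ne0$, the identities (\ref{newton}) show that $H_1,\dots,H_{r+s}$ generate the same algebra as the images of $p_1,\dots,p_{r+s}$. The Jacobian of these images is a non-zero multiple of a Vandermonde determinant, which proves independence. Any $r+s+1$ polynomials in $r+s$ variables are dependent.

To realize a given pair, take the non-dynamical algebra with $B=1$ and $\check A=\check D$ the graded flip of $\mathbb C^{n-s|s}$. Let $K$ be the coordinate projector onto $\mathbb C^{r|s}$. The image of $\K_m$ is $(\mathbb C^{r|s})^{\otimes m}$, whose constituents fill the $(r,s)$-hook \cite{BR}.
\end{proof}

\subsection{Quasiclassical structure matrices}

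We now drop (\ref{hecke}). Let $F=F_0((\hbar))$, where $F_0$ is the field of meromorphic functions on a domain in $\mathfrak h^*$. Let $\gamma$ act by the Taylor expansion of $\l\mapsto\l+\hbar\gamma$. We assume that the weights span $\mathfrak h^*$, so that $\Bbbk=\mathbb C((\hbar))$. The non-dynamical case is $\mathfrak h=0$. We call $A$ \emph{quasiclassical} if $A=1+O(\hbar)$. No expansion is required of $B$, $D$, $T$ or $K$.

\begin{lemma}\label{fd}
The algebra $\B_m=\alpha(\Bbbk\Br_m)$ is finite-dimensional over $\Bbbk$.
\end{lemma}

\begin{proof}
Let $p$ be the minimal polynomial over $F$ of $Q=\alpha(x)$. The matrices $\alpha(x\otimes1)=Q(h_{m+1})$ and $\alpha(1\otimes x)=1\otimes Q$ are conjugate. So $p$ annihilates each $Q(\l+a_i)$, and comparing degrees shows that $p$ is invariant under the shifts $a_i$.

Hence $p$ annihilates the matrix $Q'$ of (\ref{sharp}). By (\ref{nat}) and (\ref{sharp}), it annihilates each $Q'(\l+b_j)$, and therefore each $Q(\l+b_j)$. So $p$ is invariant under the shifts $b_j$ as well, and has coefficients in $\Bbbk$.

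Thus $\B_m$ is finitely generated and algebraic of bounded degree. Such an algebra is finite-dimensional, by the theorem of Jacobson, Levitzki and Kaplansky \cite[Chapter 6]{He}.
\end{proof}

\begin{theorem}\label{qc}
Let $A$ be quasiclassical and $n=\dim U$. Let $T$ and $K$ be any solutions, possibly operator-valued. There are dressed traces $\E_1,\dots,\E_n$, whose dressings depend only on $A$ and reduce to the antisymmetrizers at $\hbar=0$, such that every dressed trace is integral over $\Bbbk[\E_1,\dots,\E_n]$. In particular at most $n$ traces are algebraically independent. This bound is attained.
\end{theorem}

The proof constructs exterior powers by lifting idempotents, and then argues as with $\lambda$-rings. The idea that a braiding close to a symmetry behaves like one goes back to Drinfeld \cite{Dr}.

\begin{proof}
We regard $H$ as a trace on $\B_m$, and use the following standard fact. Let $R$ be a $\mathbb C$-algebra and $J$ an ideal with $R/J$ finite-dimensional and semisimple. Orthogonal idempotents of $R/J$ lift to $\varprojlim R/J^N$, and idempotents with conjugate reductions are conjugate. So any trace on the completion agrees, on idempotents, with a trace on $R/J$ evaluated on their reductions.

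\emph{Step 1: the traces $\E_l$.} Let $J$ be the kernel of $\mathbb C\Br_m\to\mathbb C\mathfrak S_m$, and let $\widehat R_m$ be the corresponding completion. We have $\alpha(J^N)=O(\hbar^N)$. By Lemma \ref{fd} and the completeness of $\Bbbk$, the algebra $\B_m$ is $\hbar$-adically closed. So $\alpha$ extends to a map $\widehat R_m\to\B_m$, compatible with $\otimes$.

For an idempotent $e\in\mathbb C\mathfrak S_m$ with lift $\hat e$, put $\phi(\ch e)=H(\hat e)$. Here $\ch$ is defined with the characters of $\mathfrak S_m$. By the fact above, this defines a linear map on complex symmetric functions. It is multiplicative, since $\hat e\otimes\hat e'$ lifts $e\otimes e'$.

If $\ch e=s_\mu$ and $\mu$ has more than $n$ rows, then $\alpha(\hat e)$ is an idempotent divisible by $\hbar$, so it vanishes. Put $\E_l=\phi(e_l)$. Then $\E_l=0$ for $l>n$, and $H$ takes its values on all idempotents of all $\widehat R_m$ in $\mathbb C[\E_1,\dots,\E_n]$.

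\emph{Step 2: idempotents of $\B_m$.} Let $f\in\B_m$ be an idempotent. It may have poles in $\hbar$. Replacing each strand by $m$ parallel strands gives a homomorphism $c:\Br_l\to\Br_{lm}$. It preserves pure braids, so it extends to the completions. Let $\mathsf a_l\in\mathbb C\mathfrak S_l$ be the antisymmetrizer, and put
\[
\Lambda_l(f)=H\big(c(\hat{\mathsf a}_l)\,f^{\otimes l}\big),\qquad\Lambda_0(f)=1.
\]
Then $\Lambda_1(f)=H(f)$. For $l>n^m$ the idempotent $\alpha(c(\hat{\mathsf a}_l))$ is divisible by $\hbar$, so $\Lambda_l(f)=0$. We claim that
\begin{equation}\label{lam}
\Lambda_l(1)=\sum_{i=0}^l\Lambda_i(f)\,\Lambda_{l-i}(1-f).
\end{equation}

For $S\subset\{1,\dots,l\}$, let $f_S$ be the product having $f$ in the blocks of $S$ and $1-f$ in the others. Cabled braids permute the $f_S$ by conjugation. We obtain a homomorphism $(\mathbb C^2)^{\otimes l}\rtimes\Br_l\to\B_{lm}$ that sends the primitive idempotents $p_S$ of $(\mathbb C^2)^{\otimes l}$ to the $f_S$. It extends to the completion $(\mathbb C^2)^{\otimes l}\otimes\widehat R_l$.

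Each term of (\ref{lam}) is the value of $H$ on an idempotent of this completion. The reductions of these idempotents in $(\mathbb C^2)^{\otimes l}\rtimes\mathfrak S_l$ are $\mathsf a_l$ and $(\mathsf a_i\otimes\mathsf a_{l-i})p_{\{1,\dots,i\}}$. Modulo commutators, $\mathsf a_l\equiv\sum_Sp_S\mathsf a_lp_S$. For $|S|=i$, the term $p_S\mathsf a_lp_S$ is conjugate to $\binom li^{-1}(\mathsf a_i\otimes\mathsf a_{l-i})p_{\{1,\dots,i\}}$. This proves (\ref{lam}).

It follows that the monic polynomials $\sum_l\Lambda_l(f)u^{n^m-l}$ and $\sum_l\Lambda_l(1-f)u^{n^m-l}$ have a product with coefficients $\Lambda_l(1)$. By Step 1 these lie in $\mathbb C[\E_1,\dots,\E_n]$. Over any commutative ring, the coefficients of two monic polynomials are integral over those of their product. So $H(f)$ is integral.

\emph{Step 3: arbitrary dressings.} After a root of $\hbar$ is adjoined, $\alpha(x)$ is a linear combination of idempotents of $\B_m$ plus a nilpotent element. Step 2 applies over the extended field. The nilpotent part has trace zero by Proposition \ref{crit}. The extension is finite, so $H(x)$ is integral over $\Bbbk[\E_1,\dots,\E_n]$.

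The bound is attained when $A$, $B$, $D$ and $K$ are identity matrices.
\end{proof}

\section{Example: the hyperbolic Ruijsenaars--Schneider model}

Let $F=\mathbb C(z_1,\dots,z_N)$, and let $\tau_j=e^{\epsilon_j\partial}$ multiply $z_j$ by $q\in\mathbb C^*$. The matrices of \cite{AKO} are
\begin{align*}
R_+&=1+(1-q)\sum_{i\ne j}\frac{z_jE_{ii}-z_iE_{ij}}{z_i-z_j}\otimes(E_{jj}-E_{ji}),\qquad R_-=PR_+^{-1}P,\\
\bar R^{-1}&=1-(1-q)\sum_{i\ne j}\frac{z_i}{z_i-z_j}(E_{ii}-E_{ij})\otimes E_{jj},\\
\underline R&=1+(1-q)\sum_{i\ne j}\frac{z_i}{z_i-z_j}(E_{ij}\otimes E_{ji}-E_{ii}\otimes E_{jj}).
\end{align*}
For a matrix with entries $L_{ij}=T_{ij}\tau_j$, consider the relation
\begin{equation}\label{LL}
R_{+12}\,L_2\,\bar R_{12}^{-1}\,L_1=L_1\,\bar R_{21}^{-1}\,L_2\,\underline R_{12}
\end{equation}
and the operators
\[
I_m^\pm=\Tr_{12}\Big(P^{t_2}L_1\big(\bar R_{21}^{t_2}R_{\pm12}^{t_2}L_1\big)^{m-1}\Big).
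\]
Put $y_i=1/z_i$. The Lax matrix of the model with coupling $\omega$, and the Macdonald operators, are given by
\begin{equation}\label{lax}
T_{ij}=\frac{\prod_{k\ne i}(y_j-\omega y_k)}{\prod_{k\ne j}(y_j-y_k)},\qquad
\mathcal S_l=\omega^{l(l-1)/2}\sum_{|I|=l}\ \prod_{i\in I,\,k\notin I}\frac{\omega z_i-z_k}{z_i-z_k}\ \prod_{i\in I}\tau_i .
\end{equation}
It was conjectured in \cite{AKO}, from computations for particular $N$, that the $I_m^\pm$ commute and are related to the $\mathcal S_l$ by $q$-deformed determinant formulae. The results of \cite{NADR} do not cover these operators, and $R_+$ is not unitary.

\begin{theorem}\label{RS}
For every solution $L$ of (\ref{LL}), all the operators $I_m^+$ and $I_m^-$ commute. For the Lax matrix (\ref{lax}), and all $N$, $l$, $q$ and $\omega$,
\begin{equation}\label{AKO}
\sum_{j=1}^l(-1)^{j-1}I^\pm_j\,\mathcal S_{l-j}=[l]_{q^{\pm1}}\,\mathcal S_l .
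\end{equation}
\end{theorem}

The conjectured determinants are the solution of this triangular system by Cramer's rule. The change of basis used below is the vertex--face transformation of \cite{Has,AHZ,ACF}.

\begin{proof}
\emph{Step 1: a polynomial model.} Let $\Pi$ be the space of polynomials in $x$ of degree less than $N$. It has the basis $\pi_i=\prod_{k\ne i}(x-y_k)=\sum_vG_{iv}x^v$. We say that an operator $O$ has matrix $X$ in a basis $(w_I)$ if $Ow_I=\sum_JX_{IJ}w_J$.

On $\Pi^{\otimes2}$, let $\mathsf s$ exchange $x_1$ and $x_2$, and put
\[
\nabla=\frac{1-\mathsf s}{x_1-x_2},\qquad O=1-(x_1-qx_2)\nabla=\mathsf s-(1-q)x_2\nabla .
\]
This is the Demazure--Lusztig operator. It obeys the braid relation and $(O-1)(O+q)=0$, and its fixed vectors are the symmetric polynomials. Let $\check A^0$ be its matrix in the monomial basis, which does not depend on $z$. Let $\alpha^0$ be the resulting braid representation.

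Fix $i\ne j$ and put $p=\prod_{k\ne i,j}(x-y_k)$. We have
\begin{gather*}
y_i\pi_i-y_j\pi_j=(y_i-y_j)xp,\qquad\pi_j-\pi_i=(y_j-y_i)p,\\
\nabla\big(\pi_i(x_1)\pi_j(x_2)\big)=(y_j-y_i)p(x_1)p(x_2).
\end{gather*}
These identities show that $O$ has matrix $R_+P$ in the basis $\pi_i(x_1)\pi_j(x_2)$.

Next consider the basis
\[
u_{j_1\dots j_m}=\prod_{k=1}^m\pi_{j_k}(x_k;\l+\epsilon_{j_1}+\dots+\epsilon_{j_{k-1}})
\]
of $\Pi^{\otimes m}$. Its matrix of coefficients is $\mathcal U_m=G_m(h_1+\dots+h_{m-1})\cdots G_2(h_1)G_1$. The polynomial $u_{ii}$ is symmetric. For $i\ne j$ we have $u_{ij}=(x_1-y_j)(x_2-y_i/q)p(x_1)p(x_2)$, which gives
\[
Ou_{ij}=u_{ij}-\frac{qz_i-z_j}{z_i-z_j}(u_{ij}-u_{ji}).
\]
So $O$ has matrix $\underline RP$ in this basis.

Finally, write $\bar R=\sum_j\bar R^{(j)}\otimes E_{jj}$. Expanding $\pi_i(x;\l-\epsilon_j)=(x-qy_j)p$ in $\pi_i$ and $\pi_j$ gives row $i$ of $(\bar R^{(j)})^{-1}$. Altogether,
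\begin{gather}
\check A:=R_+P=G_1G_2\check A^0(G_1G_2)^{-1},\qquad \check D:=\underline RP=\mathcal U_2\check A^0\mathcal U_2^{-1},\label{gauge}\\
\bar R^{(j)}=G\,G(\l-\epsilon_j)^{-1}.\label{gauge2}
\end{gather}

\emph{Step 2: the algebra and its dual.} Take $a_i=0$, $b_j=\epsilon_j$ and $B_{12}=G_2G_2(h_1)^{-1}$. Moving the shift operators to the right turns (\ref{LL}) into $\check A(T*T)=(T*T)\check D$. Equations (\ref{mixed}) hold because $\check A^0$ is constant and $\check D$ has weight zero. The braid relations hold because
\[
\alpha=G^{\otimes m}\alpha^0(G^{\otimes m})^{-1},\qquad\delta=\mathcal U_m\alpha^0\mathcal U_m^{-1}.
\]
With $t=G^{-1}T$, the factors $B$ telescope, and
\[
T^{(m)}=G^{\otimes m}\,t_1t_2(h_1)\cdots t_m(h_1+\dots+h_{m-1}).
\]
Since $B$ is invertible and diagonal in its first space, $B^\sharp$ is invertible and $\wt B=B^{-t}$. For $K=1$ we get $\K_m=\mathcal U_m(G^{\otimes m})^{-1}$. This intertwines $\alpha$ and $\delta$, so $K=1$ solves (\ref{dual}).

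Row $j$ of $G$ commutes with $\tau_j$. Hence $M=G^{-1}LG$ has entries $M_{uv}=\sum_jt_{uj}G_{jv}\tau_j$. Substituting the formulae above gives
\begin{equation}\label{HM}
H(x)=\sum_J\big(\K_m\alpha(x)T^{(m)}\big)_{JJ}\,\tau_{j_1}\cdots\tau_{j_m}=\Tr\big(\alpha^0(x)M_1\cdots M_m\big).
\end{equation}

\emph{Step 3: identification of $I_m^\pm$.} In components, $I_m^+=\Tr V^{[m]}$, where $V^{[1]}=L$ and
\[
V^{[m]}_{ik}=\sum_{j,p,c,l}L_{ij}\,\bar R^{(j)}_{pk}\,\check A_{jl,pc}\,V^{[m-1]}_{cl}.
\]
Put $M^{[m]}_{uv}=\sum_{i,k}(G^{-1})_{ui}G_{kv}V^{[m]}_{ik}$. This matrix has the same trace as $V^{[m]}$, and $M^{[1]}=M$. By (\ref{gauge2}), $\sum_kG_{kv}L_{ij}\bar R^{(j)}_{pk}=L_{ij}G_{pv}$. Together with (\ref{gauge}), this turns the recursion into
\[
M^{[m]}_1=M_1\Tr_2\big(M_2^{[m-1]}\check A^0_{12}\big).
\]
By induction, $M_1^{[m]}=\Tr_{2\dots m}\big(M_1\cdots M_m\,\alpha^0(\sigma_{m-1}\cdots\sigma_1)\big)$. So (\ref{HM}) gives $I_m^+=H_m$.

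Since $R_-P=\check A^{-1}$, the same computation gives $I_m^-=H(\sigma_{m-1}^{-1}\cdots\sigma_1^{-1})$. All these operators commute by Theorem \ref{comm}.

\emph{Step 4: the Macdonald operators.} By Lagrange interpolation, the matrix $T$ in (\ref{lax}) is
\[
T=G(\omega y)G(y)^{-1}=G\Omega G^{-1},\qquad\Omega=\operatorname{diag}(\omega^{N-1-v})_{0\le v<N}.
\]
Hence $T^{(l)}=G^{\otimes l}\Omega^{\otimes l}\mathcal U_l^{-1}$. The operator $O$ preserves total degree, so $\check A^0$ commutes with $\Omega^{\otimes2}$, and (\ref{LL}) holds.

Assume that $q$ is not a root of unity, and let $\mathsf a$ be the Hecke antisymmetrizer acting on $\Pi^{\otimes l}$. For a weight $\nu$, let $P_\nu$ be the projector, in the basis $(u_J)$, onto the vectors of weight $\nu$. By the first equality in (\ref{HM}), the coefficient of $e^{\nu\partial}$ in $\E_l$ is $\Tr(P_\nu\,\mathsf a\,\Omega^{\otimes l})$.

Both $P_\nu$ and $\Omega^{\otimes l}$ commute with $\mathsf a$. The kernel of $\mathsf a$ is spanned by the polynomials that are symmetric in two adjacent variables. So this trace is the trace of $P_\nu\Omega^{\otimes l}$ on the ordinary exterior power $\bigwedge^l\Pi$.

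Let $I$ be the set of entries of $J$. Every factor of $u_J$ is divisible by $\prod_{k\notin I}(x-y_k)$, so it lies in the span of the $\pi_i$ with $i\in I$. The image of $u_J$ in $\bigwedge^l\Pi$ is therefore zero if $|I|<l$, and a multiple of $\bigwedge_{i\in I}\pi_i$ otherwise. Thus the $P_\nu$ induce zero or the coordinate projectors of this basis of $\bigwedge^l\Pi$. Since $\Omega$ has matrix $T$ in the basis $(\pi_i)$,
\[
\E_l=\sum_{|I|=l}\det(T_{ij})_{i,j\in I}\ \prod_{i\in I}\tau_i .
\]
Extract the factor $\prod_{k\notin I}(y_j-\omega y_k)/(y_j-y_k)$ from column $j$ of this minor. What remains is the matrix (\ref{lax}) for $l$ particles, whose determinant is $\omega^{l(l-1)/2}$. Hence $\E_l=\mathcal S_l$.

Now (\ref{newton}) gives (\ref{AKO}) for $I^+$. The matrices $\check A^{-1}$ and $\check D^{-1}$ satisfy (\ref{hecke}) with parameter $q^{-1}$ and have the same antisymmetrizers, which gives (\ref{AKO}) for $I^-$. The coefficients on both sides are rational in $q$ and regular on $\mathbb C^*$. So the identity also holds at roots of unity.
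\end{proof}

\section{Conclusion}

The commutation of quantum traces rests on a single multiplicative property of the trace pairing, whatever the dynamical shifts. The relations between the dressed traces are those between the characters of the braid modules detected by $K$. At most $\dim U$ traces are independent for unitary, Hecke and quasiclassical structure matrices, and Theorem \ref{hook} gives the exact number in the first two cases.

We have not proved this bound for an arbitrary invertible solution $A$ of the Yang--Baxter equation. Theorem \ref{rel} still gives all relations in that generality. It reduces the question to one about the characters of the braid group on the summands of $U^{\otimes m}$, which remains open.

\end{document}
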